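\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Self-similar solutions as monotone limits]
{Large self-similar solutions of a convection--diffusion equation
as monotone limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zheng, Pilarczyk, Karch, and Cannone proved that the equation
$u_t-\Delta u+\partial_{x_1}(|u|^{q-1}u)=0$ on $\R^N$ has self-similar
solutions with homogeneous initial data of any size. We give a short proof of
their theorem, including its Sobolev estimates. The solution is a monotone
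limit of solutions with truncated initial data. The main bound comes from one
differential inequality, which forces the energy of $(u-1-t)_+$ to vanish in
finite time.

The proof uses no degree theory, compactness, or Moser iteration, and it is the
same for all $N\geqslant1$ and $q>1+1/N$. In particular, the assumption
$q<N/(N-2)$ is not needed for existence.
\end{abstract}

\keywords{Convection--diffusion equation; self-similar solution; comparison
principle; Nash inequality.}
\subjclass[2020]{Primary 35C06; Secondary 35K58, 35B45, 35B51}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The problem and an outline of the result}

Let $N\geqslant1$ and $q>1+1/N$. This paper concerns the equation
\begin{equation}\label{eq}
u_t-\Delta u+\partial_1f(u)=0,\qquad f(u)=|u|^{q-1}u,
\qquad x\in\R^N,\ t>0,
\end{equation}
where $\partial_1=\partial_{x_1}$. Put
\[
a=\frac1{q-1},\qquad\text{so that}\qquad 0<a<N\quad\text{and}\quad aq=a+1 .
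\]
For $\lambda>0$, solutions and their initial data are rescaled by
\[
u_\lambda(x,t)=\lambda^au(\lambda x,\lambda^2t),\qquad
\phi_\lambda(x)=\lambda^a\phi(\lambda x).
\]
The \emph{self-similar} solutions are those fixed by all of these maps, that
is, those of the form
\begin{equation}\label{self}
u(x,t)=t^{-a/2}\,U\bigl(x/\sqrt t\bigr).
\end{equation}
In terms of the \emph{profile} $U$, equation \eqref{eq} reads
\begin{equation}\label{profile}
-\Delta U-\tfrac12x\cdot\nabla U-\tfrac a2U+\partial_1f(U)=0
\qquad\text{in }\R^N.
\end{equation}
The initial data of interest are
\begin{equation}\label{u0}
u_0(x)=\frac{\omega(x)}{|x|^a},\qquad \omega\in L^\infty(\R^N),\qquad
\omega(\lambda x)=\omega(x),
\end{equation}
where the last identity holds for each $\lambda>0$ and almost every $x$.
No smallness, sign, or continuity is required of $\omega$.

Zheng, Pilarczyk, Karch, and Cannone \cite[Theorem~2.1]{ZPKC} showed that each
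such $u_0$ generates a self-similar solution, provided that $q<N/(N-2)$ when
$N\geqslant3$, and they placed $U-e^\Delta u_0$ in Sobolev spaces. We give a
simpler proof of all their assertions. It needs no upper bound on $q$; see
Theorem~\ref{main}.

\subsection{Related results}

At the endpoint $q=1+1/N$, self-similar solutions starting from a Dirac mass
were found by Aguirre, Escobedo, and Zuazua \cite{AEZ}. Escobedo and Zuazua
\cite{EZ} developed the Cauchy theory for integrable data, including the
comparison principle and decay at the rate of the heat equation; see also
Carlen and Loss \cite{CL}. Section~\ref{sec:truncated} reproves the small part
of this classical theory that we need. For $q>1+1/N$ and small $\omega$,
self-similar solutions come from a contraction argument, as in Karch \cite{K}.

For large $\omega$, the construction in \cite{ZPKC} is modeled on the
Navier--Stokes theory of Jia and \v{S}ver\'ak \cite{JSv} and of Korobkov and
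Tsai \cite{KT}. There, equation \eqref{profile} with a truncated nonlinearity
is solved on balls by the Leray--Schauder theorem, and Sobolev estimates allow
the radius to tend to infinity. The truncation is then removed by an
$L^\infty$ bound. That bound is proved separately in four ranges of $(N,q)$,
using a one-dimensional argument, a barrier, and Moser iteration.

Two other works are closer to ours in method. Jakubowski and Serafin \cite{JS}
treated the equation with diffusion $(-\Delta)^{\alpha/2}$, $1<\alpha<2$. They
approximated sign-changing singular data by a double sequence, and they
obtained a self-similar solution for $u_0=M|x|^{-\beta}$, $1<\beta<N$, as a
monotone limit. We take this scheme from them, but not their a priori bound,
which requires $\beta>1$ and $N\geqslant2$. For $N=1$, De Nitti, Ignat, and
Quir\'os \cite[Theorem~1.1]{DIQ} obtained the self-similar solution as a
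large-time limit, by compactness and a uniqueness theorem. Their Lemma~3.1 and
Theorem~3.2 contain the one-dimensional case of our Theorem~\ref{thm:uniform}.
Like us, they control the mass of $(|u|-k)_+$ and apply Nash's inequality.
They then reach $L^\infty$ by iterating over the exponents $2^n$.

We avoid the iteration by letting the level $k$ grow with time. This produces
an absorption term, to which the energy method for finite-time extinction
applies; see \cite{ADS} for that method. Time-dependent levels are also used
within De Giorgi iterations for nonlocal equations; see \cite{CN} and the
references there. The Sobolev estimates, which occupy much of \cite{ZPKC}, play
no role in our construction. We deduce them at the end from Duhamel's formula
and scaling.

\subsection{Notation}

The symbol $\|\cdot\|_p$ stands for the $L^p(\R^N)$ norm. Function spaces and
integrals with no indicated domain are over $\R^N$. We write
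$s_\pm=\max\{\pm s,0\}$ and $u(t)=u(\cdot,t)$. The letters $C$ and $c$ denote
positive constants whose values may change. The Appendix states Nash's
inequality and the facts about the heat semigroup $e^{t\Delta}$ that we use.

\section{Main result}

By a weak solution of \eqref{profile} we mean a function
$U\in W^{1,1}_{\rm loc}\cap L^q_{\rm loc}$ such that
\begin{equation}\label{weak}
\int\Bigl(\nabla U\cdot\nabla\varphi-\tfrac12(x\cdot\nabla U)\varphi
-\tfrac a2U\varphi-f(U)\,\partial_1\varphi\Bigr)\ud x=0
\end{equation}
for all $\varphi\in C_c^\infty$.

\begin{theorem}\label{main}
Let $N\geqslant1$ and $q>1+1/N$, and let $u_0$ be as in \eqref{u0}. There is a
weak solution $U$ of \eqref{profile} such that the function $u$ in
\eqref{self} solves \eqref{eq} in distributions and the following hold.
\begin{enumerate}
\item[(i)] $U\in W^{1,r}(\R^N)$ for every $r\in(N(q-1),\infty]$.
\item[(ii)] $U-e^\Delta u_0\in W^{1,p}(\R^N)$ whenever
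\begin{equation}\label{range}
p\geqslant1\qquad\text{and}\qquad\frac{N(q-1)}q<p<N(q-1).
\end{equation}
\item[(iii)] $u(t)\to u_0$ in $L^r_{\rm loc}(\R^N)$ as $t\to0$, for every
$1\leqslant r<N(q-1)$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:truncated} we solve \eqref{eq} for data in
$L^2\cap L^\infty$. In Subsection~\ref{sec:uniform} we bound these solutions
uniformly over all data with $|\phi(x)|\leqslant K|x|^{-a}$. In
Subsection~\ref{sec:proof} we cut off the positive and negative parts of $u_0$
separately and remove the two cutoffs in turn. Rescaling only moves the
cutoffs, so the limit is self-similar.

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~2.1]{ZPKC}. The integrability of $U$
and the initial trace asserted there follow from (i) and (iii). For
$q\leqslant1+2/N$, the Sobolev assertion there is (ii) with $p>1$. For
$q>1+2/N$, it is (ii) with $p=2$, under the hypothesis $(N-2)q<N$. These two
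inequalities for $q$ say exactly that $p=2$ satisfies \eqref{range}.
\end{remark}

\section{Equation with truncated initial data}\label{sec:truncated}

\subsection{Existence and comparison}

We use Duhamel's formula in the form
\begin{equation}\label{duhamel}
u(t)=e^{(t-\tau)\Delta}u(\tau)
-\int_\tau^t\partial_1e^{(t-s)\Delta}f(u(s))\ud s,
\qquad 0\leqslant\tau<t.
\end{equation}

\begin{lemma}\label{lem:cauchy}
For each $\phi\in L^2\cap L^\infty$, equation \eqref{duhamel} has exactly one
solution $u=S\phi$ in $C([0,\infty);L^2)\cap L^\infty(\R^N\times(0,\infty))$
with $u(0)=\phi$. It is continuous for $t>0$ and solves \eqref{eq}, with
$u_t,\nabla u,\nabla^2u\in L^2(\R^N\times(\tau,T))$ for $0<\tau<T<\infty$.
Moreover,
\begin{equation}\label{S}
S(-\phi)=-S\phi,\qquad S(\phi_\lambda)=(S\phi)_\lambda,\qquad
\phi\leqslant\psi\ \Longrightarrow\ S\phi\leqslant S\psi .
\end{equation}
\end{lemma}

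\begin{proof}
First replace $f$ by any $C^1$ function with $f(0)=0$ and $|f'|\leqslant L$.
By \eqref{heat}, the right-hand side of \eqref{duhamel} with $\tau=0$ and
$u(0)=\phi$ is a contraction of $C([0,T];L^2)$ for some $T=T(N,L)$. Repeating
this step gives a unique global solution, and the semigroup law gives
\eqref{duhamel} for all $\tau$. Lemma~\ref{lem:heat} with
$g=-\partial_1f(u)$ shows that $u\in L^2(0,T;H^1)$ for every $T$. Thus
$g\in L^2(0,T;L^2)$, and the same lemma gives the remaining derivatives.

Let $u,v$ be solutions with $u(0)\leqslant v(0)$. Testing the difference of
their equations with $z=(u-v)_+$ gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|z\|_2^2+\|\nabla z\|_2^2
=\int\bigl(f(u)-f(v)\bigr)\partial_1z\ud x
\leqslant\frac{L^2}4\|z\|_2^2+\|\nabla z\|_2^2 ,
\]
so $z=0$ by Gronwall's lemma. The calculation also compares $u$ with the
constant solutions $\pm\|\phi\|_\infty$, since
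$(\pm u-\|\phi\|_\infty)_+\leqslant|u|$ is square integrable. Hence
$|u|\leqslant\|\phi\|_\infty$.

Existence, uniqueness, and comparison for the original $f$ follow by modifying
it outside a large interval. The two identities in \eqref{S} follow from
uniqueness. Finally, on a bounded time interval, the integral in
\eqref{duhamel} is a space-time convolution of an integrable kernel with a
bounded function. It is therefore continuous, and so is $u$ for $t>0$.
\end{proof}

\subsection{Mass and energy above a level}

\begin{lemma}\label{lem:level}
Let $\phi\in L^2\cap L^\infty$ and $u=S\phi$. Then
\begin{equation}\label{mass}
\int(|u(t)|-k)_+\ud x\leqslant\int(|\phi|-k)_+\ud x
\qquad\text{for all }k,t>0 .
\end{equation}
Moreover, for $w=(u-1-t)_+$, the function $E(t)=\|w(t)\|_2^2$ is locally
absolutely continuous on $(0,\infty)$, and
\begin{equation}\label{energy}
-E'=2\|\nabla w\|_2^2+2\|w\|_1\qquad\text{for a.e. }t>0 .
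\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=k+bt$ with $k>0$ and $b\geqslant0$, and let $\eta$ be either of the
convex functions
\[
\eta_\varepsilon(s)=\int_0^s\min\{\rho_+/\varepsilon,1\}\ud\rho
\qquad\text{and}\qquad\tfrac12s_+^2 .
\]
Both $\eta(u-\ell)$ and $\eta'(u-\ell)$ are bounded by $Cu^2$, so they are
integrable in $x$. Multiply \eqref{eq} by $\eta'(u-\ell)$. At a fixed time,
the convection term becomes $\partial_1H(u)$, where
$H(s)=\int_0^s\eta'(\rho-\ell)f'(\rho)\ud\rho$. Its integral vanishes, because
$|H(u)|\leqslant Cu^2$ and $|\partial_1H(u)|\leqslant C|u||\nabla u|$ are
integrable. The regularity in Lemma~\ref{lem:cauchy} justifies the chain rule
and integration by parts, and we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int\eta(u-\ell)\ud x
=-\int\eta''(u-\ell)|\nabla u|^2\ud x-b\int\eta'(u-\ell)\ud x .
\]
For $\eta(s)=\frac12s_+^2$ and $k=b=1$, this is \eqref{energy}. For
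$\eta=\eta_\varepsilon$ and $b=0$, integrating in time and letting
$\varepsilon\to0$ gives $\|(u(t)-k)_+\|_1\leqslant\|(\phi-k)_+\|_1$. Adding
the same inequality for $-u$ proves \eqref{mass}.
\end{proof}

\section{Proof of the main result}

\subsection{A bound independent of the truncation}\label{sec:uniform}

\begin{theorem}\label{thm:uniform}
Let $K>0$, and let $\phi\in L^2\cap L^\infty$ satisfy
$|\phi(x)|\leqslant K|x|^{-a}$. Then $u=S\phi$ satisfies
\begin{equation}\label{decay}
\|u(t)\|_r\leqslant C\,t^{\frac N{2r}-\frac a2}
\qquad\text{for all }t>0\text{ and }r\in(N/a,\infty],
\end{equation}
where $C$ depends only on $N$, $a$, $K$, and $r$.
\end{theorem}

\begin{proof}
By \eqref{mass} and scaling,
\begin{equation}\label{tail}
\int(|u(t)|-k)_+\ud x\leqslant\int(K|x|^{-a}-k)_+\ud x=C_0\,k^{1-N/a},
\end{equation}
where $C_0=C_0(N,a,K)$ is finite because $a<N$.

Let $w$ and $E$ be as in Lemma~\ref{lem:level}. Identity \eqref{energy} and
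estimate \eqref{tail} with $k=1$ show that
\[
\|\nabla w\|_2^2\leqslant-E',\qquad\|w\|_1\leqslant\min\{C_0,-E'\}.
\]
Nash's inequality \eqref{nash} now gives
$E^{N+2}\leqslant C_N(-E')^N\min\{C_0,-E'\}^4$. Consequently,
\[
-E'\geqslant\Theta(E),\qquad\text{where}\quad
\Theta(s)=c\max\Bigl\{s^{\frac{N+2}N},\,s^{\frac{N+2}{N+4}}\Bigr\}
\]
and $c=c(N,a,K)$. One exponent is greater than $1$ and the other is less than
$1$, so the number
\[
T=\int_0^\infty\frac{\mathrm ds}{\Theta(s)}
\]
is finite. It depends only on $N$, $a$, and $K$. If $E(T)$ were positive, then
$E$ would be positive on $(0,T]$, and we would have
\[
T\leqslant\int_0^T\frac{-E'(t)}{\Theta(E(t))}\ud t
\leqslant\int_{E(T)}^\infty\frac{\mathrm ds}{\Theta(s)}<T .
\]
Hence $E(T)=0$, which means that $u(T)\leqslant1+T$. The same holds for $-u$,
so $\|u(T)\|_\infty\leqslant1+T$.

Every $\phi_\lambda$ satisfies the hypothesis with the same $K$. Thus
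$\lambda^a\|u(\lambda^2T)\|_\infty\leqslant1+T$ for all $\lambda>0$, which is
\eqref{decay} for $r=\infty$. For finite $r>N/a>1$, this bound and
\eqref{tail} give
\begin{align*}
\|u(t)\|_r^r
&=r(r-1)\int_0^\infty k^{r-2}\int(|u(t)|-k)_+\ud x\ud k\\
&\leqslant C\int_0^{Ct^{-a/2}}k^{r-1-N/a}\ud k=C\,t^{(N-ar)/2}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Since $N(q-1)=N/a>1$, the range \eqref{range} contains all $p<N/a$ close
enough to $N/a$. Fix any $p$ in that range. Then
\[
pq>\frac Na\qquad\text{and}\qquad\sigma:=\frac N{2p}-\frac a2>0 .
\]

\medskip\noindent
\textit{Step 1: the monotone limit.}
Let $\chi_n$ be the indicator function of $\{1/n<|x|<n\}$. For positive
integers $m,n$, set
\[
\phi^{m,n}=\chi_n\,(u_0)_+-\chi_m\,(u_0)_-,\qquad u^{m,n}=S\phi^{m,n}.
\]
By \eqref{S}, the function $u^{m,n}$ is nondecreasing in $n$ and nonincreasing
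in $m$. Since $|\phi^{m,n}|\leqslant|u_0|$, it satisfies \eqref{decay}
uniformly in $m,n$. Hence
\[
u(x,t)=\lim_{m\to\infty}\lim_{n\to\infty}u^{m,n}(x,t)
\]
exists for all $x\in\R^N$ and $t>0$. It satisfies \eqref{decay} by Fatou's
lemma, and it solves \eqref{eq} in distributions by dominated convergence.

Given $\lambda>0$, choose an integer $j\geqslant\max\{\lambda,1/\lambda\}$.
Then $\chi_n(\lambda x)\leqslant\chi_{jn}(x)$ and
$\chi_{jm}(\lambda x)\geqslant\chi_m(x)$. The homogeneity of $u_0$ gives
$(\phi^{jm,n})_\lambda\leqslant\phi^{m,jn}$, and so
$(u^{jm,n})_\lambda\leqslant u^{m,jn}$ by \eqref{S}. In the limit,
$u_\lambda\leqslant u$. As $\lambda$ is arbitrary, also
$u=(u_{1/\lambda})_\lambda\leqslant u_\lambda$. Thus $u$ has the form
\eqref{self} with $U=u(1)$.

We check that $u$ satisfies \eqref{duhamel}, with $u(0)=u_0$. By
\eqref{decay} and $aq=a+1$,
\[
\|f(u^{m,n}(s))\|_p=\|u^{m,n}(s)\|_{pq}^q\leqslant Cs^{\sigma-1/2}.
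\]
The function $f$ is increasing, and a monotone sequence that is bounded in
$L^p$ converges in $L^p$. So both limits of $f(u^{m,n}(s))$ hold in $L^p$. By
\eqref{heat}, the integrals in \eqref{duhamel} then converge in $L^p$, with
the integrable majorant $C(t-s)^{-1/2}s^{\sigma-1/2}$. The terms
$e^{(t-\tau)\Delta}u^{m,n}(\tau)$ converge pointwise, because
$|u^{m,n}(\tau)|$ is dominated by $|u_0|$ if $\tau=0$ and by a constant if
$\tau>0$. This proves \eqref{duhamel} for $u$.

\medskip\noindent
\textit{Step 2: proof of \textup{(i)} and of the profile equation.}
Let $r\in(N/a,\infty]$, $h\in\R^N$, and $\tau\in(\frac12,1)$. By
\eqref{decay}, the norms $\|u(t)\|_r$ and $\|f'(u(t))\|_\infty$ are bounded
for $\frac12\leqslant t\leqslant1$. In particular,
\[
M=\sup_{\tau<t\leqslant1}(t-\tau)^{1/2}\,\|u(\cdot+h,t)-u(\cdot,t)\|_r
\]
is finite. Subtract \eqref{duhamel} from its translate by $h$. Using
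\eqref{heat} and $\int_\tau^t(t-s)^{-1/2}(s-\tau)^{-1/2}\ud s=\pi$, we find
\[
M\leqslant C|h|+C(1-\tau)^{1/2}M,
\]
with $C$ independent of $h$ and $\tau$. Fixing $\tau$ close to $1$ gives
$\|U(\cdot+h)-U\|_r\leqslant C|h|$ for all $h$. Since $r>1$, it follows that
$U\in W^{1,r}$.

Now test \eqref{eq} with $\theta(t)\varphi(x/\sqrt t)$, where
$\theta\in C_c^\infty(0,\infty)$ and $\varphi\in C_c^\infty$. After the
substitution $x=\sqrt t\,y$ and integration by parts, the result is the
left-hand side of \eqref{weak} multiplied by
$\int_0^\infty t^{(N-a)/2-1}\theta(t)\ud t$. Hence \eqref{weak} holds.

\medskip\noindent
\textit{Step 3: proof of \textup{(ii)} and \textup{(iii)}.}
Let $F=f(U)$. By (i) with $r=pq$, the chain rule, and H\"older's inequality,
\[
\|F\|_p=\|U\|_{pq}^q<\infty,\qquad
\|\nabla F\|_p\leqslant q\|U\|_{pq}^{q-1}\|\nabla U\|_{pq}<\infty .
\]
Since $f(u(x,s))=s^{-(a+1)/2}F(x/\sqrt s)$, we have
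$\|f(u(s))\|_{W^{1,p}}\leqslant s^{\sigma-1}\|F\|_{W^{1,p}}$ for
$0<s\leqslant1$. Formula \eqref{duhamel} with $\tau=0$ and $t=1$, together
with \eqref{heat}, therefore gives
\[
\|U-e^\Delta u_0\|_{W^{1,p}}
\leqslant C\|F\|_{W^{1,p}}\int_0^1(1-s)^{-1/2}s^{\sigma-1}\ud s<\infty .
\]
The profile $U$ does not depend on $p$, so this proves (ii).

The function $e^{t\Delta}u_0$ also has the form \eqref{self}, with profile
$e^\Delta u_0$. Thus
\[
\|u(t)-e^{t\Delta}u_0\|_p=t^\sigma\|U-e^\Delta u_0\|_p\longrightarrow0
\qquad\text{as }t\to0 .
\]
Splitting $u_0$ at $|x|=1$ shows that $u_0\in L^p+L^{pq}$, so
$e^{t\Delta}u_0\to u_0$ in $L^p_{\rm loc}$. Hence $u(t)\to u_0$ in
$L^p_{\rm loc}$. Taking $p$ arbitrarily close to $N(q-1)$ proves (iii). \qed

\appendix

\section{The heat semigroup and Nash's inequality}

The operator $e^{t\Delta}$ is convolution with
$(4\pi t)^{-N/2}e^{-|x|^2/(4t)}$. These operators form a strongly continuous
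semigroup on $L^p$ for $1\leqslant p<\infty$, and they commute with
derivatives and translations. Young's convolution inequality gives
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}g\|_p\leqslant C(N)\,t^{-1/2}\|g\|_p,
\qquad1\leqslant p\leqslant\infty .
\end{equation}

The next lemma is the standard $L^2$ theory of the linear heat equation. Its
bounds follow from Plancherel's theorem in $x$ and Young's inequality in $t$,
because $\int_0^\infty|\xi|^2e^{-t|\xi|^2}\ud t=1$ for $\xi\neq0$.

\begin{lemma}\label{lem:heat}
Let $0<T<\infty$, $\phi\in L^2$, and $g\in L^2(0,T;H^{-1})$. Then
\[
z(t)=e^{t\Delta}\phi+\int_0^te^{(t-s)\Delta}g(s)\ud s
\]
belongs to $C([0,T];L^2)\cap L^2(0,T;H^1)$ and solves $z_t-\Delta z=g$. If
$g\in L^2(0,T;L^2)$, then also $z_t,\nabla^2z\in L^2(\tau,T;L^2)$ for every
$\tau\in(0,T)$.
\end{lemma}

\begin{lemma}[Nash \cite{Nash}]
For every $N\geqslant1$ and $w\in H^1(\R^N)\cap L^1(\R^N)$,
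\begin{equation}\label{nash}
\|w\|_2^{2N+4}\leqslant C_N\|\nabla w\|_2^{2N}\|w\|_1^4 .
\end{equation}
\end{lemma}

\begin{proof}
Splitting $\int|\widehat w|^2\ud\xi$ at $|\xi|=R$ gives
$\|w\|_2^2\leqslant CR^N\|w\|_1^2+R^{-2}\|\nabla w\|_2^2$. Now minimize over
$R>0$.
\end{proof}

\end{document}
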